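\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\begin{center}
{\LARGE Noncommutative Open Strings on Tori:\\[2mm]
Gauge Theory Duals and U-duality Cascades}
\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 2mm

We determine which noncommutative open string (NCOS) theories on tori
transverse to the electric field are U-dual to gauge theories. For the 3+1
theory on a two-torus of area $V$ we obtain the action of the whole of
$SL(3,\Z)$ in closed form. Let $r$ be the dimension over $\Q$ of the span of
$1$, the axion $\Theta$ and $V/(4\pi^2\alpha'G_s)$. The theory is dual to
ordinary Yang-Mills theory if $r=1$, to Yang-Mills theory on an irrational
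noncommutative torus if $r=2$, and to neither if $r=3$. An irrational axion
therefore does not exclude a gauge theory dual. For $r=3$ the supergravity
background passes through infinitely many duality frames. We compute the
generic rate of this cascade, classify its limit cycles, and prove a sharp bound
on the coupling it reaches. We also find the criterion for a gauge theory dual
in 4+1 and 5+1 dimensions. In 5+1 dimensions it has $p$-adic obstructions.

\section{Introduction and Review}

D-branes in a $B$-field have two well known decoupling limits. A magnetic field
leads to noncommutative super Yang-Mills theory (NCSYM) \cite{SW}, and a
critical electric field leads to NCOS theory \cite{SST,GMMS}. Russo and
Sheikh-Jabbari constructed a four-parameter family of 3+1 NCOS theories
\cite{RS1,RS2}, reviewed in \cite{SJ}. They showed that a member of this family
is S-dual to NCSYM exactly when its axion $\Theta$ is rational (see also
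\cite{LRS}). They also argued that on a two-torus the duality group grows to
$SL(3,\Z)\times SL(2,\Z)$.

Parts of the action of this group are known. At vanishing axion, S-duality
followed by a rational Morita equivalence gives an ordinary gauge theory
\cite{RS2,Gremm}. U-duality of Born-Infeld theory on a noncommutative torus was
studied in \cite{HV}. The NCOS limit is now understood as a sector of
nonrelativistic string theory \cite{GO}. In that setting the $SL(2,\Z)$ and
$O(d,d;\Z)$ transformations have each been worked out, including the jumps
between different limits at special background values \cite{Branch,BLOY}. The
realization of the larger U-duality groups was raised as a question in
\cite{EY}.

A second line of work asks which frame is appropriate at a given scale. The
answer is a cascade of frames, found for NCSYM on $T^2$ in \cite{HI,EPR} and for
1+1 NCOS in \cite{CHV}. These cascades are governed by $SL(2,\Z)$ and continued
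fractions. They are eventually periodic for quadratic irrationals, and the golden
ratio is the extreme case \cite{EPR}. The higher dimensional NCOS theories were
left open in \cite{CHV}.

Here we treat both questions for the full U-duality group. In section 2 we encode
the 3+1 theory on $T^2$ in two linear forms on the lattice of string charges. In
section 3 we derive the general transformation law (\ref{law}) and classify the
gauge theory duals. The rational/irrational alternative of \cite{RS1,SJ} is
replaced by three cases, and for every $\Theta$ there is a dense set of areas at
which the theory is dual to a gauge theory.

In section 4 we study the $SL(3,\Z)$ cascade. For almost every theory the
preferred fundamental string changes at the same rate (\ref{rate}), about $0.89$
times per $e$-fold of the radial coordinate. The limit cycles come from complex
cubic fields. The lower limit of the squared eight dimensional coupling never
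exceeds $\sqrt{27/23}$, and this value is attained. In section 5 we extend the
classification of gauge theory duals to $T^3$ and $T^4$.

Our physical input is the BPS tension formula, the U-duality of type II strings
on tori, and the assumption, also made in \cite{RS1,RS2,SJ}, that the decoupled
theories inherit this duality. Throughout, ``dual'' means U-dual. The theorems of
number theory and ergodic theory that we use are stated where they are needed.

\section{3+1 NCOS on a torus, a covariant approach}

Take type IIB theory on a torus in the $x^2,x^3$ directions. A string along $x^1$
has a charge $p=(p_1,p_2,p_3)\in\Z^3$, which counts F-strings, D-strings and
wrapped D3-branes. We call the three unit charges $e_1,e_2,e_3$. Let $g$ be the
string coupling, $\chi$ the axion, $b$ and $a$ the periods of the NSNS and RR
two-forms, and $v$ the area in string units. The BPS tension is \cite{OP}
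\be\label{tension}
\frac{T_p^2}{T_{e_1}^2}=\big[p_1+ap_3+\chi(p_2+bp_3)\big]^2
+\frac{(p_2+bp_3)^2+v^2p_3^2}{g^2}\ .
\ee
By completing squares, any positive quadratic form in three variables can be
written, up to scale, as (\ref{tension}) with unique moduli. An $SL(3,\Z)$ duality
keeps the function $T_p$ and changes the basis of $\Z^3$. The other factor,
$SL(2,\Z)$, acts only on the shape of the torus and plays no role below.

Our branes have charge $q=(n,m,N)$ with $N>0$. That is, there are $N$ D3-branes
with $m$ units of magnetic flux and $n$ units of electric flux. The gauge
invariant fields on them are
\be\label{EB}
B=\frac{m+bN}{vN}\ ,\qquad E=\frac{n+aN+\chi(m+bN)}{T_q/T_{e_1}}\ .
\ee
The second equation is the Born-Infeld relation between field and displacement.
It says that $E$ is the cosine of the angle between $e_1$ and $q$. We measure
tensions per unit length of $x^1$ and take the open string metric to be
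$\eta_{\mu\nu}$. The open string parameters of \cite{SW,RS1} are then
\be\label{open}
\begin{gathered}
\frac1{2\pi\alpha'_{\rm eff}}=(1-E^2)\,T_{e_1}\ ,\qquad
G_s=g\sqrt{(1-E^2)(1+B^2)}\ ,\qquad \chi_0=\chi-\frac{EB}{G_s}\ ,\\
\theta=2\pi\alpha'_{\rm eff}E\ ,\qquad \tilde\theta=2\pi\alpha'_{\rm eff}B\ ,\qquad
V=4\pi^2\alpha'_{\rm eff}\,v\,(1+B^2)\ .
\end{gathered}
\ee
In the NCOS limit $E\to1$ and $g\to\infty$ with (\ref{open}) finite. From now on
$\alpha'$, $B$ and $\Theta$ denote the limiting values of $\alpha'_{\rm eff}$, the
magnetic field and $\chi$. We define
\be
\Lambda=\chi_0+\frac{i}{G_s}\ ,\qquad \xi=\frac{V}{4\pi^2\alpha'G_s}\ ,
\qquad\text{so that}\qquad \tilde\theta-i\theta=\theta\,G_s(\Theta-\Lambda)\ .
\ee
A theory is specified by $(\alpha',\Lambda,\Theta,\xi;q)$ and the shape of the
torus.

Now write a general charge as $p=x\,e_1+y\,e_2+k\,q/N$, with $x,y,k$ rational, and
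introduce a real and a complex linear form,
\be\label{wz}
w(p)=x+\Theta y+\xi k\ ,\qquad z(p)=x+\Lambda y\ .
\ee
For each $H>0$ they define a background through
\be\label{family}
F_H(p)=w(p)^2+H\,|z(p)|^2\ ,\qquad T_p=\frac{\sqrt{F_H(p)}}{2\pi\alpha'H}\ .
\ee
To identify it, put $f=1+H$ and complete the square in $x$:
$$
\frac{F_H}{f}=\Big[x+\Big(\chi_0+\frac{B}{G_sf}\Big)y+\frac{\xi}{f}k\Big]^2
+\frac{H}{G_s^2f^2}\Big[(By+G_s\xi k)^2+fy^2\Big]\ .
$$
Comparison with (\ref{tension}) gives
\be\label{moduli}
\begin{gathered}
g^2=\frac{G_s^2f^2}{H(f+B^2)}\ ,\qquad \chi=\chi_0+\frac{B}{G_sf}\ ,\qquad
v=\frac{G_s\xi\sqrt f}{f+B^2}\ ,\\
b+\frac mN=\frac{G_s\xi B}{f+B^2}\ ,\qquad
a+\frac nN=\frac{\xi\,(1-G_s\chi_0B)}{f+B^2}\ .
\end{gathered}
\ee
The electric and magnetic fields (\ref{EB}) are $f^{-1/2}$ and $Bf^{-1/2}$. Hence
$\alpha'_{\rm eff}=\alpha'\sqrt f$, and $G_s,\chi_0,\theta,\tilde\theta,V$ take
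their prescribed values for every $H$. Thus $H\to0$ is the NCOS limit with the
given parameters.

The same family describes the supergravity dual. In the solution of \cite{RS1}
(eq.~(3.1) of \cite{SJ}) the NCOS limit gives
$$
h=\frac{f(1+B^2)}{f+B^2}\ ,\qquad g_s^2h'\to\frac{G_s^2f}{(1+B^2)H}\ ,\qquad
H=\frac{R^4}{u^4}\ ,
$$
where $u$ is the rescaled radial coordinate. The coordinate area of the torus is
$G_s\xi/(1+B^2)$ in string units. With these substitutions the scalars of that
solution are exactly (\ref{moduli}), the constants $m/N$ and $n/N$ being absorbed
in the two-forms. The independence of $\theta$ and $\tilde\theta$ of $u$ was
noticed in \cite{RS2}.

\section{$SL(3,\Z)$ U-duality transformations on NCOS theory}

A duality frame is a basis $\hat e_1,\hat e_2,\hat e_3$ of $\Z^3$ with determinant
one, in which $\hat e_1$ is the F-string. We write
$$
q=\hat n\,\hat e_1+\hat m\,\hat e_2+\hat N\,\hat e_3\ ,\qquad
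w_i=w(\hat e_i)\ ,\qquad z_i=z(\hat e_i)\ .
$$
If $q$ is parallel to $\hat e_1$ the frame has no D-branes. Otherwise a T-duality
makes $\hat N\neq0$, and by reversing pairs of basis vectors we arrange $\hat N>0$
and $w_1\geq0$. Expanding $p=\hat x\,\hat e_1+\hat y\,\hat e_2+\hat k\,q/\hat N$
and using $w(q)=N\xi$, $z(q)=0$, we have
\be\label{new}
w=w_1\hat x+w_2\hat y+\frac{N\xi}{\hat N}\,\hat k\ ,\qquad z=z_1\hat x+z_2\hat y\ .
\ee
Moreover
\be\label{area}
{\rm Im}(\bar z_1z_2)=\frac{\det(\hat e_1,\hat e_2,q)}{NG_s}=\frac{\hat N}{NG_s}>0\ ,
\ee
so $\hat\Lambda=z_2/z_1=\hat\chi_0+i/\hat G_s$ lies in the upper half plane.

Suppose first that $w_1>0$. Then $w/w_1$ and $z/z_1$ have the form (\ref{wz}) in
the new basis, and (\ref{family}) keeps its form with
\be\label{ncos}
\hat H=\frac{|z_1|^2}{w_1^2}H\ ,\qquad \hat\alpha'=\frac{w_1}{|z_1|^2}\,\alpha'\ ,
\qquad \hat\Theta=\frac{w_2}{w_1}\ ,\qquad \hat\xi=\frac{N\xi}{\hat Nw_1}\ .
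\ee
Since $\hat H\to0$ together with $H$, this is another NCOS limit.

Suppose next that $w_1=0$, and put
\be
\vartheta=\frac{\hat Nw_2}{N\xi}\ ,\qquad
\epsilon=\frac{\hat N|z_1|}{N\xi\,\hat G_s}\sqrt H\ .
\ee
Then (\ref{new}) gives
$$
\frac{F_H}{H|z_1|^2}=(\hat x+\hat\chi_0\hat y)^2
+\frac{|\hat k+(\vartheta-i\epsilon)\hat y|^2}{\epsilon^2\hat G_s^2}\ ,
$$
from which we read
\be
\hat E=0\ ,\quad \hat b+\frac{\hat m}{\hat N}+i\hat v=\frac1{\vartheta-i\epsilon}\ ,
\quad \hat g=\frac{\hat G_s\,\epsilon}{|\vartheta-i\epsilon|}\ ,\quad
\hat\alpha'_{\rm eff}=\frac{\alpha'\sqrt H}{|z_1|}\ .
\ee
As $H\to0$ this is the zero slope limit of \cite{SW}. By (\ref{open}) the coupling
$\hat G_s$, the area $\hat V=4\pi^2\hat\alpha'_{\rm eff}/\epsilon$ and the
noncommutativity $2\pi\hat{\tilde\theta}/\hat V=\vartheta$ are all fixed. We
obtain $U(\hat N)$ NCSYM, which is ordinary SYM if $w_2=0$.

With the help of (\ref{area}) the two cases combine into one transformation law:
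\be\label{law}
\boxed{\ \begin{gathered}
\hat\Lambda=\frac{z_2}{z_1}\ ,\qquad \hat G_s\hat N=|z_1|^2\,G_sN\ ,\qquad
\hat V\hat N^2=VN^2\ ,\\
\hat{\tilde\theta}-i\hat\theta=\theta\,G_s\,\frac{N}{\hat N}\,
\big(w_2-w_1\hat\Lambda\big)\ .
\end{gathered}\ }
\ee
When $\hat e_1,\hat e_2$ lie in the span of $e_1,e_2$, we recover the S-duality
rules of \cite{RS1}. When $\hat e_1=e_1$, we get the T-dualities and the integer
shifts of the RR fields. A T-duality mixes the axion with the RR two-form, so that
$\hat\Theta=w_2$ generally differs from $\Theta$. This mixing is absent from the
T-duality rule stated in \cite{RS2,SJ}, and because of it the rationality of
$\Theta$ is not a duality invariant on a torus.

The invariant which replaces it is
\be
r=\dim_\Q\,(\Q+\Q\,\Theta+\Q\,\xi)\ .
\ee
By (\ref{wz}), $r$ is the rank of $w(\Z^3)$, so the charges with $w(p)=0$ form a
primitive sublattice of rank $3-r$. We have just seen that a frame describes a
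gauge theory exactly when its F-string lies in this sublattice. There are three
cases.

\medskip\noindent{\it a)} $r=3$:

No nonzero charge has $w=0$. Every frame containing D-branes has a critical
electric field and a finite string scale.

\medskip\noindent{\it b)} $r=2$:

Up to sign, exactly one primitive charge has $w=0$. Completing it to a basis gives
a gauge theory frame, which is unique up to T-duality, signs and shifts of the RR
fields. By (\ref{new}), the values of $w$ span $\Q w_2+\Q\xi$. This space is two
dimensional, so $\vartheta$ is irrational in all these frames.

\medskip\noindent{\it c)} $r=1$:

Here $w(\Z^3)=\ell^{-1}\Z$, where $\ell$ is the least common denominator of
$\Theta$ and $w(e_3)=\xi-(n+m\Theta)/N$. Choose $\hat e_1,\hat e_2$ to be a basis
of the kernel, and $w_3=1/\ell$. Then $\vartheta=0$, and $w(q)=\hat Nw_3$ gives
$\hat N=\ell\xi N$. The dual is ordinary $U(\ell\xi N)$ SYM, with fluxes, on a
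torus of area $V/(\ell\xi)^2$.

\medskip
We have shown that {\it a 3+1 NCOS theory on $T^2$ is dual to a gauge theory if and
only if $1$, $\Theta$ and $V/(4\pi^2\alpha'G_s)$ are linearly dependent over $\Q$.
It is dual to a commutative gauge theory if and only if the last two numbers are
both rational.} The magnetic field and the fluxes do not enter the criterion.

As an example, let $\Theta$ be arbitrary, $n=m=0$, and $\xi=j$ a positive integer.
Take $\hat e_1=(j,0,-1)$, $\hat e_2=e_2$, $\hat e_3=e_1$. Then $w_1=0$,
$w_2=\Theta$, $z_1=j$, $z_2=\Lambda$, and
\be
(\hat n,\hat m,\hat N)=(-N,0,jN)\ ,\qquad \hat\Lambda=\frac\Lambda j\ ,\qquad
\hat V=\frac V{j^2}\ ,\qquad \vartheta=\Theta\ .
\ee
The axion of the string theory has become the noncommutativity parameter of a
$U(jN)$ gauge theory. (For $\Theta=B=0$ this is the T-dual of the known relation
between 1+1 NCOS and SYM with electric flux \cite{OM}.) As $j\to\infty$ the NCOS
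torus decompactifies with $\alpha',G_s,\tilde\theta,\Theta$ fixed. Every theory of
\cite{RS1} is therefore the infinite area limit of a sequence of theories that have
exactly its four parameters and are dual to gauge theories.

\section{The duality cascade}

We now set $H=R^4/u^4$ and, as in \cite{CHV}, select at each radius the frame with
the smallest dilaton. The T-duality invariant coupling is $g_8^2=g^2/v$. The form
(\ref{tension}) has determinant $g_8^{-4}$, while $\det F_H=(H\xi/G_s)^2$. In a
frame whose F-string is $p$ we therefore have
\be\label{g8}
g_8^2=\frac{G_s}{\xi H}\,F_H(p)^{3/2}=|D_tLp|^3\ ,
\ee
where
\be
Lp=\Big(\frac{G_s}{\xi}\Big)^{1/3}(w,\ {\rm Re}\,z,\ {\rm Im}\,z)\ ,\quad
D_t={\rm diag}(e^{2t},e^{-t},e^{-t})\ ,\quad t=\frac23\ln\frac uR\ .
\ee
Both matrices have determinant one. The {\it preferred string} is thus the shortest
vector of the lattice $D_tL\Z^3$, a point of ${\cal X}=SL(3,\R)/SL(3,\Z)$. We
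denote its coupling by $g_*(u)$. Hermite's constant in three dimensions gives
$g_*^2\leq\sqrt2$ at every radius. Sequences of shortest vectors of this kind are
known as geodesic continued fractions \cite{Lag}, and the link between such flows
and Diophantine approximation is due to Dani \cite{Dani}.

The results of this section concern the supergravity background, and we make no
claim about thermodynamic phase transitions. In the frame of $p$ the squared radius
of the five-sphere is $(u^4w^2+R^4|z|^2)^{1/2}$ in string units. This never
decreases with $u$, so a sphere which is large in the preferred frame at one radius
stays large at all greater radii.

The cascade is infinite exactly when $r=3$. In that case (\ref{g8}) diverges as
$H\to0$ for each fixed $p$, so no string remains preferred. Suppose instead that
$w(p_0)=0$. A competitor of $p_0$ must have $|z(p)|\leq|z(p_0)|$ and
$w(p)^2\leq H|z(p_0)|^2$. For $H\leq1$ there are finitely many such charges, so for
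small $H$ they all have $w=0$. The cascade then ends in a gauge theory frame, and
$g_*\to0$.

We shall use the following observation several times. If the first rows of $L$ and
$L'=hL$ are proportional, then
\be\label{stable}
h=\begin{pmatrix}h_0&0\\ \beta&A\end{pmatrix}\ ,\qquad
D_tL'=\begin{pmatrix}h_0&0\\ e^{-3t}\beta&A\end{pmatrix}D_tL\ ,
\ee
with $A$ a $2\times2$ block. At large $t$ the two orbits differ by a constant
matrix, up to an error which tends to zero.

\medskip\noindent{\it a)} Generic theories:

Let ${\cal N}(U)$ be the number of changes of preferred string in $R<u<U$. We shall
show that {\it for Lebesgue almost every $(\Theta,\xi)$, and for all $\Lambda$ and
$q$,}
\be\label{rate}
\lim_{U\to\infty}\frac{{\cal N}(U)}{\ln(U/R)}
=\frac{16}{3\pi\zeta(3)}\int_{\pi/3}^{\pi/2}
\frac{\Cl_2(\phi)-\frac13\Cl_2(3\phi)}{\sin\phi}\,d\phi\ \approx\ 0.89\ ,
\ee
where $\Cl_2(\phi)=\sum_{j\geq1}j^{-2}\sin j\phi$. We count crossings of a
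hypersurface in ${\cal X}$. Cheung and Chevallier used this method for best
approximations, which define a different hypersurface and a different constant
\cite{CC}. The analogue of (\ref{rate}) for two dimensional lattices is treated in
\cite{Chev}.

The flow $D_t$ is ergodic for the invariant probability measure $\mu$ on ${\cal X}$
\cite{Moore}. By Birkhoff's theorem, the forward orbit of almost every $L$ is
equidistributed. By (\ref{stable}) and the invariance of $\mu$, this property
depends only on the direction of the first row of $L$. It therefore holds for almost
every direction $(1,\Theta,w(e_3))$. As there are countably many $q$, it holds for
almost every $(\Theta,\xi)$ and all $\Lambda,q$. In particular
$\liminf_{u\to\infty}g_*=0$ for these theories.

For $Y\in{\cal X}$ let $c(Y)$ count the changes of shortest vector of $D_tY$ for
$0\leq t<1$. A vector which is shortest at some time in this interval has, at
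$t=0$, at most $e^3$ times the minimal length. By sphere packing there are at most
$(2e^3+1)^3$ such vectors, so $c$ is bounded.

The function $c$ is also continuous almost everywhere. Up to a common factor,
squared lengths are linear functions $w^2+H|z|^2$ of $H$. Hence $c$ is locally
constant unless two non-parallel vectors tie at $t=0$ or $t=1$, or three pairwise
non-parallel vectors tie at the same time. The first event has measure zero. The
second requires the determinant with rows $(1,w(p_i)^2,|z(p_i)|^2)$ to vanish. This
polynomial in $L$ is not identically zero: it is bilinear in the quadratic forms
$w^2$ and $|z|^2$, each of which ranges over a spanning set, and the three tensors
$p_i\otimes p_i$ are linearly independent. So this event has measure zero too.
Equidistribution now applies to $c$, and the limit in (\ref{rate}) equals
$\frac23\int c\,d\mu$.

At a crossing there are two independent shortest vectors $X_1,X_2$. They generate
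all lattice points in their plane, so they extend to a basis with
$$
X_3=y_1X_1+y_2X_2+\frac{X_1\times X_2}{|X_1\times X_2|^2}\ ,\qquad y\in\R^2/\Z^2\ .
$$
The measure $\delta(\det X-1)\,d^9X=d^3X_1\,d^3X_2\,d^2y$ gives ${\cal X}$ the volume
$\zeta(2)\zeta(3)$ \cite{Siegel}. Put $\psi=\ln(|D_tX_1|/|D_tX_2|)$. Its zeros are
counted by $\int\delta(\psi)|\dot\psi|\,dt$, and the invariance of $\mu$ lets us
evaluate the integrand at $t=0$. Signs and ordering count each crossing eight times,
so
\be\label{KR}
\int c\,d\mu=\frac1{8\zeta(2)\zeta(3)}\int_{X_1,X_2\ {\rm shortest}}
d^3X_1\,d^3X_2\,d^2y\ \delta(\psi)\,|\dot\psi|\ .
\ee

Let $s$ be the common length of $X_1,X_2$ and $\phi$ the angle between them. Then
$d^3X_1d^3X_2\,\delta(\psi)$ becomes $8\pi^2s^5ds\,\sin\phi\,d\phi$, times an average
over rotations. If $\omega_i$ is the first component of $X_i/s$, then
$\dot\psi=3(\omega_1^2-\omega_2^2)$. The vectors $(X_1\pm X_2)/s$ are orthogonal,
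and their lengths have product $2\sin\phi$. Hence
$\dot\psi=6\sin\phi\;\Omega_1\Omega_2$ with $\Omega$ uniform on the unit sphere, and
\be\label{speed}
\langle|\dot\psi|\rangle=\frac4\pi\sin\phi\ ,\qquad
\langle\dot\psi^2\rangle=\frac{12}5\sin^2\phi\ .
\ee

It remains to impose that no lattice vector is shorter than $s$. In the plane of
$X_1,X_2$ this means $\pi/3\leq\phi\leq2\pi/3$, and by symmetry we take
$\phi\leq\pi/2$ and double the result. The next lattice plane is at height
$1/(s^2\sin\phi)$. Let $s\rho$ be the distance from $y_1X_1+y_2X_2$ to
$\Z X_1+\Z X_2$. That plane contains no shorter vector if and only if
$$
s^6\leq\frac1{(1-\rho^2)\sin^2\phi}\ .
$$
Since $\rho^2\leq1/2$, the remaining planes are then at height at least $\sqrt2\,s$
and impose no condition. Thus
\be\label{radial}
\int d^2y\int s^5ds=\frac{J(\phi)}{6\sin^3\phi}\ ,\qquad
J(\phi)=\int_{\rm Vor}\frac{d^2\rho}{1-\rho^2}\ ,
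\ee
where Vor is the Voronoi cell of the rhombic lattice with unit sides and angle $\phi$.

This cell consists of twelve right triangles with a vertex at the origin. Four have
angle $\pi/2-\phi$ there and adjacent leg $\sin(\phi/2)$. Eight have angle $\phi/2$
and adjacent leg $1/2$. In polar coordinates,
$$
J=-2\int_0^{\pi/2-\phi}\ln\Big(1-\frac{\sin^2(\phi/2)}{\cos^2\varphi}\Big)d\varphi
-4\int_0^{\phi/2}\ln\Big(1-\frac1{4\cos^2\varphi}\Big)d\varphi\ .
$$
This expression tends to zero as $\phi\to0$. When we differentiate it the two
endpoint terms cancel, and
$$
J'=\int_0^{\pi/2-\phi}\frac{\sin\phi\;d\varphi}{\cos^2\varphi-\sin^2(\phi/2)}
=2\,{\rm artanh}\Big(\tan\frac\phi2\,\cot\phi\Big)
=\ln\frac{\sin(3\phi/2)}{\sin(\phi/2)}\ .
$$
Therefore $J=\Cl_2(\phi)-\frac13\Cl_2(3\phi)$. Inserting (\ref{speed}) and
(\ref{radial}) in (\ref{KR}) gives
$$
\int c\,d\mu=\frac8{\pi\zeta(3)}\int_{\pi/3}^{\pi/2}\frac{J(\phi)}{\sin\phi}\,d\phi\ ,
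$$
which proves (\ref{rate}).

There is an exact check of the normalization. The logarithm of the shortest length
has a bounded $t$-derivative, so its second derivative averages to zero. Between
crossings it averages to $18\langle\omega_1^2(1-\omega_1^2)\rangle=12/5$. This must be
balanced by the jumps, whose mean is (\ref{KR}) with $|\dot\psi|$ replaced by
$\dot\psi^2$, namely $\frac{24}{5\zeta(3)}\int_{\pi/3}^{\pi/2}J\,d\phi$. Integrating
the Clausen series gives $\int_{\pi/3}^{\pi/2}J\,d\phi=\zeta(3)/2$, as required.

\medskip\noindent{\it b)} Limit cycles:

We say that the cascade has a limit cycle if, for some $\tau>0$ and
$\gamma\in SL(3,\Z)$, the ratio $|D_{t+\tau}L\gamma p|/|D_tLp|$ tends to one as
$t\to\infty$, uniformly in $p\neq0$. The moduli then repeat asymptotically, up to the
duality $\gamma$, under $u\to e^{3\tau/2}u$.

The condition says that $D_t(D_\tau L\gamma L^{-1})D_{-t}$ approaches the orthogonal
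group. Its upper right block is multiplied by $e^{3t}$ and its lower left block by
$e^{-3t}$. So the condition is equivalent to
\be\label{cycle}
L\gamma L^{-1}=\begin{pmatrix}\pm e^{-2\tau}&0\\ \beta&e^{\tau}O\end{pmatrix}\ ,
\qquad O\in O(2)\ .
\ee
No eigenvalue of $\gamma$ is $\pm1$, so its characteristic polynomial has no rational
root and is irreducible. If $O$ had real eigenvalues, then $\gamma$ would have either
a repeated eigenvalue or the non-integer trace $\pm e^{-2\tau}$. Hence $O$ is a
rotation with non-real eigenvalues, and the sign in (\ref{cycle}) is positive. The
number $\eta=e^{2\tau}$ is then a unit generating a cubic field $K\subset\R$ with two
complex embeddings.

By (\ref{cycle}), $w$ is an eigenform of $\gamma$ with the simple eigenvalue
$\eta^{-1}$. Since $w(e_1)=1$, its coefficients lie in $K$. Its three conjugates have
distinct eigenvalues and are independent, so $1,\Theta,\xi$ is a basis of $K$. Again
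by (\ref{cycle}), $z$ plus a suitable multiple of $w$ is an eigenform with a non-real
eigenvalue. It is therefore proportional to $\sigma w$ for a complex embedding
$\sigma$. The conditions $z(q)=0$ and $z(e_1)=1$ fix the combination:
\be\label{cubic}
z=\frac{\xi\,\sigma w-\sigma(\xi)\,w}{\xi-\sigma(\xi)}\ ,\qquad\text{that is,}\qquad
\Lambda=\frac{\xi\,\sigma(\Theta)-\Theta\,\sigma(\xi)}{\xi-\sigma(\xi)}\ .
\ee

Conversely, suppose that $1,\Theta,\xi$ is a basis of such a field and that
(\ref{cubic}) holds. The elements of $K$ which multiply $w(\Z^3)$ into itself form an
order. By Dirichlet's unit theorem this order contains a unit $\eta>1$, whose norm
$\eta|\sigma\eta|^2$ equals one. Multiplication by $\eta^{-1}$ then defines a
$\gamma\in SL(3,\Z)$ satisfying (\ref{cycle}). This is the classical construction of
periodic orbits from units.

Thus {\it there is a limit cycle if and only if $1,\Theta,\xi$ is a basis of a complex
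cubic field and $\Lambda$ is given by (\ref{cubic}). The moduli repeat under
$u\to\eta^{3/4}u$.} Exactly one of the two embeddings gives ${\rm Im}\,\Lambda>0$, so
$G_s$ and $B$ are determined by $\Theta$ and $\xi$.

\medskip\noindent{\it c)} The most strongly coupled cascade:

We shall show that {\it every 3+1 NCOS theory on $T^2$ satisfies}
\be\label{bound}
\liminf_{u\to\infty}\ g_*^2(u)\ \leq\ \sqrt{\frac{27}{23}}\ ,
\ee
{\it and that the constant cannot be lowered.} For a vector
$X=(X_\parallel,X_\perp)\in\R\oplus\R^2$, the inequality of arithmetic and geometric
means gives
\be\label{amgm}
\inf_{t\in\R}|D_tX|^3=\frac{3\sqrt3}2\,|X_\parallel|\,|X_\perp|^2\ .
\ee
We use a theorem of Davenport \cite{Dav}: in any lattice of determinant one, the
infimum of $|X_\parallel||X_\perp|^2$ over nonzero vectors is at most $2/\sqrt{23}$.
The same constant governs simultaneous approximation in the Euclidean norm \cite{DM}.

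Let the left side of (\ref{bound}) be $\kappa>0$. By Mahler's compactness criterion,
$D_{t_j}L\Z^3$ converges to a lattice $Y\in{\cal X}$ along some sequence
$t_j\to\infty$. For each real $t$, the lattice $D_tY$ is the limit of
$D_{t+t_j}L\Z^3$. Hence $|D_tX|^3\geq\kappa$ for all $t$ and all nonzero $X\in Y$.
Eq.~(\ref{amgm}) and Davenport's theorem now give (\ref{bound}).

For equality, let $\eta_0$ be the real root of $\eta_0^3=\eta_0+1$, and take
\be
n=m=0\ ,\qquad \xi=\eta_0\ ,\qquad \Theta=\eta_0^2\ ,\qquad
\Lambda=-\eta_0\,\sigma(\eta_0)\ ,\qquad {\rm Im}\,\sigma(\eta_0)<0\ .
\ee
These parameters satisfy (\ref{cubic}). The ring $w(\Z^3)=\Z[\eta_0]$ has
discriminant $-23$, so the lattice
$(2/\sqrt{23})^{1/3}(w,{\rm Re}\,\sigma w,{\rm Im}\,\sigma w)$ has determinant one.
Its orbit is periodic up to rotations. By (\ref{stable}) and (\ref{cubic}), our orbit
approaches this one, up to a rotation and a shift of $t$. Now $|w||\sigma w|^2$ is
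the absolute norm of an algebraic integer, and its least nonzero value is $1$. By
(\ref{amgm}), equality holds in (\ref{bound}).

The bound can be restated in terms of open string parameters. By (\ref{ncos}) and
(\ref{law}), $|X_\parallel||X_\perp|^2=\hat G_s/\hat\xi$ for $X=L\hat e_1$. So for any
$\delta>0$, a theory with $r=3$ has infinitely many frames, unrelated by T-duality, in
which
\be
\frac{4\pi^2\hat\alpha'\,\hat G_s^2}{\hat V}<\frac2{\sqrt{23}}+\delta\ .
\ee

\section{NCOS theories on $T^3$ and $T^4$}

Finally, take $N$ D$(d+1)$-branes wrapped on $T^d$, with $d=3$ or $4$, and with the
electric field along the noncompact direction $x^1$. We again call their charge $q$.
A general string charge is $p=(n,Q,k)$. Here $n$ counts F-strings, $Q$ is the D-brane
charge, a spinor of $SO(d,d)$, and $k$ counts wrapped NS5-branes. We regard $Q$ as an
even form on $T^d$, whose component $Q_0$ counts the D$(d+1)$-branes.

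For $d=3$ there is no $k$, and the duality group $SL(5,\Z)$ can make any primitive
charge the F-string. For $d=4$ the group is $SO(5,5;\Z)$. It preserves
$(p,p)=Q\cdot Q-2nk$ and can make any primitive null charge $\hat e$ the F-string. In
that frame the NS5 charge of $p$ is $-(\hat e,p)$. The moduli are encoded in the
quadratic form which gives the squared tension of half-BPS strings \cite{OP},
\be\label{high}
w(p)^2+g_D^{-2}\|Q+kC\|^2+g_D^{-4}k^2\ ,\qquad
w(p)=n+C\cdot Q+\tfrac12k\,C\cdot C\ .
\ee
Here $C$ collects the RR potentials, $g_D$ is the string coupling in $10-d$
dimensions, and the norm is determined by the metric and $B$-field of the torus.

The NCOS limit is $H=g_D^{-2}\to0$ with the other moduli fixed. As in (\ref{EB}) and
(\ref{open}), $E=w(q)\,T_{e_1}/T_q\to1$ and
$w(q)/N=V/[(4\pi^2\alpha')^{d/2}G_s]\equiv\xi$, where $V$ is the open string volume of
the torus. The other components of $C$ are theta angles of the brane theory.

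We pass to a form adapted to $q$. Consider the real unipotent transformation which
preserves $w$ and shifts $Q+kC$ by a constant spinor times $w$, chosen so that the
result vanishes on $q$. It turns (\ref{high}) into
\be
F_H(p)=w(p)^2+H\,{\cal A}(p)+H^2\,\frac{(q,p)^2}{w(q)^2}\ ,
\ee
with the last term absent for $d=3$. The form ${\cal A}\geq0$ is independent of $H$.
Its kernel is spanned by $q$ and, for $d=4$, by the null vector dual to $w$. The ratio
of $F_H$ to (\ref{high}) is $1+O(\sqrt H)$ uniformly in $p$, so the two define the same
limit. Tensions are normalized as in (\ref{family}).

Consider a frame with F-string $\hat e$ in which our branes are D-branes. For $d=4$ this
requires $(\hat e,q)=0$. The electric field is $w(\hat e)/\sqrt{F_H(\hat e)}$. If
$w(\hat e)\neq0$ it becomes critical, with the finite slope
$\alpha'|w(\hat e)|/{\cal A}(\hat e)$, and we have an NCOS theory.

If $w(\hat e)=0$, the electric field vanishes. Since
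$F_H(\hat e,\cdot)=H{\cal A}(\hat e,\cdot)$, the RR potentials are independent of $H$.
Projecting orthogonally to $\hat e$ at zero NS5 charge, we find that the D-brane term
of (\ref{high}) in this frame is a constant times
\be\label{Dterm}
H^{-1}w(Q)^2+\hat{\cal A}(Q)+H\,\frac{(q,Q)^2}{w(q)^2}\ ,
\ee
where $\hat{\cal A}$ is independent of $H$ and inherits the kernel of ${\cal A}$.

The spinors $w$ and $q$ are pure. This is automatic for $d=3$, and holds for $d=4$
because they are null. After an integer T-duality we may therefore write
$w(Q)\propto(e^{\iota_\vartheta}Q)_0$ for a real bivector $\vartheta$. A constant real
shift of the inverse of the torus matrix $g+B$ removes $\vartheta$. A constant shift
$\Phi$ of $B$ then removes the flux of $q$. After these two steps (\ref{Dterm}) reads
$$
c_0H^{-1}Q_0^2+\hat{\cal A}(Q_2)+c_4H\,Q_4^2\ .
$$
This describes a torus with $B=0$ and metric $G/\hat\alpha'$ in string units, where $G$
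is fixed, $\hat\alpha'\propto\sqrt H$ and $\hat g\propto\hat\alpha'^{(2-d)/2}$. That is
the ordinary Yang-Mills limit. Undoing the two shifts gives
$$
\frac1{g+B}=\frac1{G/\hat\alpha'+\Phi}+\vartheta\ ,
$$
which is the zero slope limit of \cite{SW} with noncommutativity $\vartheta$. In these
dimensions, by a gauge theory we mean the decoupled theory defined by this limit.

Hence {\it a gauge theory dual exists if and only if $w(\hat e)=0$ for some nonzero
integer charge $\hat e$, which for $d=4$ must be null and orthogonal to $q$.} We spell
this out in the two cases.

\medskip\noindent{\it a)} 4+1 NCOS on $T^3$:

A gauge theory dual exists exactly when $1$, $\xi$ and the three theta angles are
linearly dependent over $\Q$.

\medskip\noindent{\it b)} 5+1 NCOS on $T^4$:

Write $Q\cdot Q=2Q_0Q_4+Q_2\cdot Q_2$ and $C\cdot Q=\xi Q_0+C_2\cdot Q_2+\Theta Q_4$,
where the product of two-forms has signature $(3,3)$. Orthogonality to $q$ sets $Q_4=0$,
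and $Q_0$ then drops out of $(p,p)$. Define the rational vector space
\be
{\cal R}=\Big\{(n,Q_2,k)\in\Q^8:\ n+C_2\cdot Q_2
+k\big(\Theta\xi+\tfrac12C_2\cdot C_2\big)\in\Q\,\xi\Big\}\ .
\ee
A gauge theory dual exists exactly when $Q_2\cdot Q_2-2nk$ has a nontrivial zero on
${\cal R}$. By the Hasse-Minkowski theorem \cite{Serre}, this holds if and only if the
restricted form has a nontrivial zero over $\R$ and over every $p$-adic field. It always
holds when $\dim{\cal R}\geq5$, because $\Q^8$ contains a totally null subspace of
dimension four.

The $p$-adic conditions cannot be dropped. The space of rational two-forms is isometric
to $S\oplus(-S)$ for any nondegenerate rational ternary form $S$. Choose $C_2$ in the
real span of the second summand, with its three coordinates, $\Theta$ and $\xi$
algebraically independent. Then ${\cal R}=S$. For $S=x^2+y^2-2z^2$ the vector $(1,1,1)$
gives a gauge theory dual. For $S=x^2+y^2-3z^2$ there is none, because any integer zero
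has $x$ and $y$, and hence $z$, divisible by $3$. In both examples ${\cal R}$ has the
same dimension and the same signature.

\medskip
Two questions remain open.

{\it i)} The $r=3$ theories have no gauge theory frame, although their parameters are
limits of those with $r\leq2$. It is not known whether the observables of the dual gauge
theories converge in this limit. If they do, they would define every 3+1 NCOS theory on
$T^2$ nonperturbatively. The corresponding question in 1+1 dimensions was raised in
\cite{CHV}.

{\it ii)} On a limit cycle the spectrum of string tensions in Planck units is
asymptotically periodic in $\ln u$, with period $\frac34\ln\eta$. It would be useful to
find an observable of the brane theory in which this period appears.

\begin{thebibliography}{99}
\small

\bibitem{SW} N. Seiberg and E. Witten, ``String theory and noncommutative geometry,''
hep-th/9908142.

\bibitem{SST} N. Seiberg, L. Susskind and N. Toumbas, ``Strings in background electric
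field, space/time noncommutativity and a new noncritical string theory,''
hep-th/0005040.

\bibitem{GMMS} R. Gopakumar, J. Maldacena, S. Minwalla and A. Strominger, ``S-duality
and noncommutative gauge theory,'' hep-th/0005048.

\bibitem{RS1} J. G. Russo and M. M. Sheikh-Jabbari, ``On noncommutative open string
theories,'' hep-th/0006202.

\bibitem{RS2} J. G. Russo and M. M. Sheikh-Jabbari, ``Strong coupling effects in
non-commutative spaces from OM theory and supergravity,'' hep-th/0009141.

\bibitem{SJ} M. M. Sheikh-Jabbari, ``Noncommutative open string theories and their
dualities,'' hep-th/0101045.

\bibitem{LRS} J. X. Lu, S. Roy and H. Singh, ``$SL(2,Z)$ duality and 4-dimensional
noncommutative theories,'' hep-th/0007168; R.-G. Cai and N. Ohta, ``(F1, D1, D3) bound
state, its scaling limits and $SL(2,Z)$ duality,'' hep-th/0007106.

\bibitem{Gremm} M. Gremm, ``Compactified NCOS and duality,'' hep-th/0009095.

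\bibitem{HV} C. Hofman and E. Verlinde, ``U-duality of Born-Infeld on the
noncommutative two-torus,'' hep-th/9810116.

\bibitem{GO} J. Gomis and H. Ooguri, ``Non-relativistic closed string theory,''
hep-th/0009181; U. H. Danielsson, A. G\"uijosa and M. Kruczenski, ``IIA/B, wound and
wrapped,'' hep-th/0009182.

\bibitem{Branch} E. Bergshoeff, K. T. Grosvenor, J. Lahnsteiner, Z. Yan and U. Zorba,
``Branched $SL(2,\Z)$ duality,'' arXiv:2208.13815.

\bibitem{BLOY} C. D. A. Blair, J. Lahnsteiner, N. A. Obers and Z. Yan, ``Dual
non-Lorentzian backgrounds for matrix theories,'' arXiv:2502.20310.

\bibitem{EY} S. Ebert and Z. Yan, ``Anisotropic compactification of nonrelativistic
M-theory,'' arXiv:2309.04912.

\bibitem{HI} A. Hashimoto and N. Itzhaki, ``On the hierarchy between non-commutative
and ordinary supersymmetric Yang-Mills,'' hep-th/9911057.

\bibitem{EPR} S. Elitzur, B. Pioline and E. Rabinovici, ``On the short-distance
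structure of irrational non-commutative gauge theories,'' hep-th/0009009.

\bibitem{CHV} C. S. Chan, A. Hashimoto and H. Verlinde, ``Duality cascade and oblique
phases in non-commutative open string theory,'' hep-th/0107215.

\bibitem{OP} N. A. Obers and B. Pioline, ``U-duality and M-theory,'' hep-th/9809039.

\bibitem{OM} R. Gopakumar, S. Minwalla, N. Seiberg and A. Strominger, ``OM theory in
diverse dimensions,'' hep-th/0006062; I. R. Klebanov and J. Maldacena, ``1+1
dimensional NCOS and its $U(N)$ gauge theory dual,'' hep-th/0006085.

\bibitem{Lag} J. C. Lagarias, ``Geodesic multidimensional continued fractions,''
Proc. London Math. Soc. (3) {\bf 69} (1994) 464.

\bibitem{Dani} S. G. Dani, ``Divergent trajectories of flows on homogeneous spaces and
Diophantine approximation,'' J. reine angew. Math. {\bf 359} (1985) 55.

\bibitem{CC} Y. Cheung and N. Chevallier, ``L\'evy-Khintchin theorem for best
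simultaneous Diophantine approximations,'' arXiv:1906.11173; ``About the value of the
two dimensional Levy's constant,'' arXiv:2107.01907.

\bibitem{Chev} N. Chevallier, ``The natural extension of the Gauss map and Hermite best
approximations,'' arXiv:2103.01564.

\bibitem{Moore} C. C. Moore, ``Ergodicity of flows on homogeneous spaces,''
Amer. J. Math. {\bf 88} (1966) 154.

\bibitem{Siegel} C. L. Siegel, {\it Lectures on the Geometry of Numbers}, Springer
(1989), Lecture XV.

\bibitem{Dav} H. Davenport, ``On the product of three homogeneous linear forms (III),''
Proc. London Math. Soc. (2) {\bf 45} (1939) 98.

\bibitem{DM} H. Davenport and K. Mahler, ``Simultaneous Diophantine approximation,''
Duke Math. J. {\bf 13} (1946) 105.

\bibitem{Serre} J.-P. Serre, {\it A Course in Arithmetic}, Springer (1973), Chapter IV.

\end{thebibliography}

\end{document}
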